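# Maximum entropy superstatistics of small systems at optimal accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a solute with $N$ degrees of freedom, $A$ of which touch a solvent, and ask how accurately a fluctuating temperature can describe its energy distribution. Under regularity conditions that we verify for broad classes of models, the answer is decided by the sign of the excess energy variance induced by the solvent. If this excess is positive and of order $A$, we construct a maximum entropy distribution of temperatures whose error is at most $\exp[-cA\log(N/A)]$. A solvable model shows that this rate is optimal up to the constant $c$. The two-parameter distribution proposed by Dixit generically has an error of order $A/N^{3/2}$, and we compute its parameters from the solvation free energy. If the excess is negative and of order $A$, no distribution of temperatures improves on the canonical error $A/N$.

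## I. Introduction

A protein, a nanoparticle or a small magnet has many of its degrees of freedom at its surface, so its coupling to the surroundings matters. Let such a solute have states $r$ and internal energy $E(r)$, and let it be in equilibrium with a solvent at inverse temperature $\beta_{\rm b}$. Summing over the solvent gives

$$P(r)\propto \exp\big(-\beta_{\rm b}[E(r)+\phi(r)]\big),\tag{1}$$

where the potential of mean force $\phi$ is seldom known.

Dixit [1], building on superstatistics [2] and hyperensembles [3], proposed to replace $\phi$ by a random inverse temperature with a maximum entropy distribution:

$$P(r)\approx\int P(r|\beta)\,\pi(\beta)\,d\beta,\qquad \pi(\beta)\propto\exp\big(\lambda S(\beta)-\zeta\langle E\rangle_\beta\big).\tag{2}$$

Here $P(r|\beta)$, $S(\beta)$ and $\langle E\rangle_\beta$ are the canonical distribution, entropy and mean energy of the isolated solute. Eq. 2 rests on an ansatz, which was expected to hold for solutes of intermediate size. Such mixtures fit simulations of oscillators and magnets better than the canonical ensemble does [1,4,5].

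Later theory has concentrated on whether an *exact* mixture exists. By Bernstein's theorem, this requires the probability of a state to be a completely monotone function of its energy. Davis and Farías have studied the resulting restrictions and found small systems that violate them [6–8]. Aguilera [9] recently separated two obstructions in finite Ising systems: unequal probabilities within an energy shell, and failure of a moment problem across shells. Liggett, Steif and Tóth [10] treated the related question for mean-field spins. These works do not determine how close a mixture can come when no exact one exists.

Here we determine this for the energy distribution. When the solvent increases the energy variance, the errors are as follows.

| Model | Error | Compact solute, $A\asymp N^{2/3}$ |
|---|---|---|
| Best canonical ensemble | $\asymp A/N$ | $N^{-1/3}$ |
| Best fit of Eq. 2 (generic case) | $\asymp A/N^{3/2}$ | $N^{-5/6}$ |
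| This work | $\le e^{-cA\log(N/A)}$ | $e^{-cN^{2/3}\log N}$ |

That a mixture must increase fluctuations is well known [11,12]. The new point is a quantitative converse: this single inequality implies a number of higher moment inequalities proportional to $A$. We also use moment matrices and moment matching, which are standard tools for distributions already known to be mixtures [13,14].

Sec. II constructs the temperature distribution and bounds its error. Sec. III compares it with the canonical ensemble and with Eq. 2. Sec. IV proves optimality in a solvable model, and Sec. V discusses the scope of the results.

## II. Theory

### A. Solutes of intermediate size

Let $p$ and $\langle\cdot\rangle$ denote the energy distribution and averages in the solvent. Let $p_\beta$ and $\langle\cdot\rangle_\beta$ denote their isolated canonical counterparts. The energy is either continuous or integer valued, and in the latter case integrals over energy are sums. The error of a temperature distribution $\pi$ is

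$$\varepsilon(\pi)=\int|p-p_\pi|\,dE,\qquad p_\pi=\int p_\beta\,d\pi(\beta).\tag{3}$$

Every mixture is uniform on energy shells. Hence $\varepsilon(\pi)$ is also the $L^1$ distance, on the full state space, between the mixture and the shell average of Eq. 1. If $\phi$ depends on $r$ only through $E$, as for the oscillator of [1], this shell average is $P$ itself. Otherwise there is a further error within shells, which no choice of $\pi$ can remove [9].

Fix $0<R<\beta_{\rm b}$ and $M\ge1$, and let $A\ge 1$. We make two assumptions.

**(H1)** For complex $|t|\le R$, the averages $\langle e^{-tE}\rangle_{\beta_{\rm b}}$ and $\langle e^{-tE}\rangle$ converge and do not vanish, and

$$\big|\log\langle e^{-tE}\rangle_{\beta_{\rm b}}\big|\le MN,\qquad \Big|\log\frac{\langle e^{-tE}\rangle}{\langle e^{-tE}\rangle_{\beta_{\rm b}}}\Big|\le MA .$$

**(H2)** The characteristic functions of $p$, and of $p_\beta$ for $|\beta-\beta_{\rm b}|\le R$, have modulus at most $(1+\tau^2)^{-N/M}$ at every real frequency $\tau$. For integer energies we require this only for $|\tau|\le\pi$.

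(H1) says that the free energy is analytic and that solvation is a surface effect. (H2) excludes hidden periodicities in the spectrum. Appendix B verifies both for models that include strong solute–solvent coupling.

Throughout, $c$ and $C$ are positive constants that depend only on $R$ and $M$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. The surface-to-volume ratio $\eta=A/N$ is assumed smaller than a constant depending on $R$ and $M$. In particular $N\ge1/\eta$ is large.

By (H2), the canonical variance is at least $2N/M$. By (H1), the solvent shifts the mean energy by $O(A)$. So there is a unique $\beta_0=\beta_{\rm b}+O(\eta)$ with $\langle E\rangle_{\beta_0}=\langle E\rangle$. We abbreviate the subscript $\beta_0$ to $0$, put $x=E-\langle E\rangle$, and define

$$\psi(t)=\log\langle e^{-tx}\rangle_0,\qquad \psi(t)+s(t)=\log\langle e^{-tx}\rangle .$$

Both $\psi$ and $s$ have a double zero at $t=0$. Thus (H1) gives

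$$|\psi(t)|\le CN|t|^2,\qquad |s(t)|\le CA|t|^2\qquad(|t|\le R/2),\tag{4}$$

and consequently

$$\langle e^{t|x|}\rangle,\ \langle e^{t|x|}\rangle_0\le 2e^{CNt^2}\qquad(0\le t\le R/2).\tag{5}$$

Let $V=\langle x^2\rangle_0\asymp N$. The solvent enters our criteria through two measurable quantities, both $O(A)$:

$$\Delta=\langle x^2\rangle-V,\qquad \Delta_3=\langle x^3\rangle-\langle x^3\rangle_0\,(1+3\Delta/V).\tag{6}$$

### B. Maximum entropy superstatistics with $k$ moments

We maximize $-\int\pi\log\pi\,d\beta+\lambda\int S\,\pi\,d\beta$ over densities on an interval, and require that $p_\pi$ reproduce $\langle E\rangle,\dots,\langle E^k\rangle$. The use of higher moments was suggested, but not pursued, in [1]. Lagrange multipliers give

$$\pi_k(\beta)\propto\exp\Big(\lambda S(\beta)-\sum_{j=1}^k\zeta_j\langle E^j\rangle_\beta\Big).\tag{7}$$

The case $k=1$ has the form of Eq. 2. For $\lambda=1$ the functional is the joint entropy of $(\beta,r)$, and no entropy has to be measured.

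The difficulty is that the constraints might be infeasible, since $p$ need not be a mixture. Our main result shows that they are feasible up to an order proportional to $A$.

**Theorem 1.** *Assume (H1), (H2) and $\Delta\ge A/M$. There are constants $c_0,C_0$ such that the following holds for $1\le k\le c_0A$ and every real $\lambda$. On the interval*

$$|\beta-\beta_0|\le\ell:=C_0\sqrt{kA}/N,$$

*exactly one density of the form Eq. 7 reproduces the first $k$ energy moments. It solves the maximum entropy problem, and*

$$\varepsilon(\pi_k)\le(C\eta)^{(k+1)/2}.\tag{8}$$

*In particular, if $k=\lfloor c_0A\rfloor\ge1$, then $\varepsilon(\pi_k)\le\exp[-cA\log(N/A)]$.*

The proof occupies the rest of this section.

### C. Existence of a temperature distribution

We first express the effect of the solvent through one analytic function. This is a saddle point estimate of a classical kind [15], and it is proved in Appendix A.

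**Lemma 1.** *For a sufficiently small constant $\delta>0$ there is a function $h$, analytic and bounded by $CA$ for complex $|x|\le2\delta N$ and real for real $x$, with the following properties. For energies with $|x|\le\delta N$,*

$$|p-e^hp_0|\le e^{-cN},\qquad cN^{-1/2}e^{-Cx^2/N}\le p_0\le CN^{-1/2}e^{-cx^2/N}.\tag{9}$$

*Moreover $h(0)=O(\eta)$, $h'(0)=O(\eta/N)$, and*

$$h''(0)=\frac{\Delta}{V(V+\Delta)}+O\Big(\frac{\eta}{N^2}\Big),\qquad h'''(0)=\frac{\Delta_3}{V^3}+O\Big(\frac{\eta^2}{N^2}\Big).\tag{10}$$

Cauchy's estimates then give, for complex $|x|\le\delta N$ and $j\le4$,

$$|h(x)|\le C\eta\,(1+|x|^2/N),\qquad |h^{(j)}(x)|\le C\eta N^{1-j}.\tag{11}$$

A mixture represents $p/p_0$ as the Laplace transform of a positive measure. The next lemma supplies such a measure to high order. It is similar in spirit to results on the eventual positivity of powers of Hermitian forms [16], but its proof is elementary.

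**Lemma 2.** *For each $B\ge1$ there is $\Lambda\ge1$ with the following property. Let $m\ge1$ be an integer and $n\ge\Lambda m$. Let $H$ be analytic on the closed unit disc and real on the real axis, with $|H|\le Bn$ and $H''(0)\ge n$. Then there is a positive measure $\nu$ on $[-8Bn,8Bn]$ such that*

$$\int e^{uy}d\nu(y)=e^{H(u)}+O(u^{2m+2})\qquad(u\to0).$$

*Moreover, $\nu$ dominates $\frac12e^{-9Bn}$ times the uniform probability measure on that interval.*

*Proof.* **Step 1: the Hankel matrix.** Put $\mu_j=(e^H)^{(j)}(0)$. We show that $(\mu_{i+j})_{0\le i,j\le m}$ is positive definite when $n/m$ is large in terms of $B$.

Work with power series in $u,w$ modulo $u^{m+1}$ and $w^{m+1}$. Call a series *positive* if it is a finite sum of terms $f(u)f(w)$ with $f$ real. This is equivalent to its coefficient matrix being positive semidefinite. Sums and products of positive series are positive. Define

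$$K(u,w)=H(u+w)-H(u)-H(w)+H(0)=\sum_{i,j\ge1}K_{ij}u^iw^j .$$

Then $K_{11}\ge n$ and $|K_{ij}|\le Bn2^{i+j}$. For real $\xi_1,\dots,\xi_m$, let $\Sigma=\sum_{j\ge2}2^j|\xi_j|$. The Cauchy–Schwarz inequality gives $\Sigma^2\le\sum_{j\ge2}8^j\xi_j^2$, so

$$\sum_{i,j} K_{ij}\xi_i\xi_j\ge n\big(\xi_1^2-4B|\xi_1|\Sigma-B\Sigma^2\big)\ge n\Big(\tfrac12\xi_1^2-9B^2\sum_{j\ge2}8^j\xi_j^2\Big).$$

Therefore $K=K^++Q(uw)$, where $K^+$ is positive and

$$Q(z)=n\Big(\tfrac12 z-9B^2\sum_{j\ge2}8^jz^j\Big).$$

The coefficients $F_j$ of $e^{Q(z)}$ satisfy $F_0=1$ and

$$jF_j=n\Big(\tfrac12F_{j-1}-9B^2\sum_{i=2}^j i\,8^iF_{j-i}\Big).$$

Take $n/m$ so large that $9B^2\sum_{i\ge2}i\,8^i(4m/n)^{i-1}\le\frac14$. We claim that $F_j\ge(n/4m)F_{j-1}>0$ for $1\le j\le m$. Indeed, the claim for smaller indices gives $F_{j-i}\le(4m/n)^{i-1}F_{j-1}$, and the recursion then gives $jF_j\ge nF_{j-1}/4$.

Since $e^{K^+}-1$ is positive, we obtain

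$$e^{H(u+w)}=e^{-H(0)}\sum_{j=0}^mF_j\,\big(u^je^{H(u)}\big)\big(w^je^{H(w)}\big)+\text{a positive series}.$$

The series $u^je^{H(u)}$ form a basis modulo $u^{m+1}$. So the coefficient matrix $\mu_{i+j}/(i!\,j!)$ is positive definite.

**Step 2: the support.** We use Gaussian quadrature [17]. If $(\mu_{i+j})_{i,j\le m}$ is positive definite, there are $m+1$ distinct real nodes $y_i$ and weights $w_i>0$ with $\sum_iw_iy_i^j=\mu_j$ for $j\le2m+1$.

Put $Y=4Bn$. On $|u|\le\frac12$ we have $|H'|\le Y/2$. The functions

$$H(u/2)+\log\big[1\pm H'(u/2)/Y\big]$$

are therefore bounded by $Bn+1$, and their second derivatives at $0$ are at least $n/4-2$. For $n\ge16$, Step 1 applies to them with $(n,B)$ replaced by $(n/8,9B)$. It shows that both matrices $(Y\mu_{i+j}\pm\mu_{i+j+1})_{i,j\le m}$ are positive definite. Evaluating these forms on the Lagrange polynomial of the node $y_i$ gives $w_i(Y\pm y_i)>0$. Thus $|y_i|<4Bn$.

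**Step 3: the uniform part.** Let $U(u)$ be the moment generating function of the uniform distribution on $[-8Bn,8Bn]$, and define $H_1$ by

$$e^{H_1}=e^H-\tfrac12e^{-9Bn}\,U .$$

Since $|U|\le e^{8Bn}$ on the unit disc, $|H_1-H|\le1$ there. Steps 1 and 2 apply to $H_1$ with parameters $(n/2,4B)$, and give nodes in $[-8Bn,8Bn]$. Adding back the uniform part gives $\nu$. ∎

### D. Proof of Theorem 1

Write $\|f\|=\langle f^2\rangle_0^{1/2}$, $L=\sqrt{kN}$ and $\omega(x)=e^{k|x|/L}$. We take $c_0\le1$, so that $k/L\le\sqrt\eta$. Using Eq. 5,

$$(1+|x|/L)^k\le\omega,\qquad \langle\omega^{10}\rangle,\ \langle\omega^{10}\rangle_0\le e^{Ck}.\tag{12}$$

**Step 1: an auxiliary mixture.** By Eq. 10, $h''(0)\ge cA/N^2$. Choose a constant $X_0$ such that $X=X_0N\sqrt{n/A}$ satisfies $X^2h''(0)\ge n$. Whenever $n\ge1$ and $X\le\delta N$, Eq. 11 shows that $H(u)=h(Xu)$ satisfies $|H|\le Bn$ on the unit disc, with $B$ independent of $n$.

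Take $\Lambda$ from Lemma 2, set $m=k$ and $n=\Lambda k$, and choose $c_0$ small enough that $X\le\delta N$. Define $C_0$ by $\ell=8Bn/X$. After the substitution $b=-y/X$, the lemma gives a positive measure $\nu$ on $[-\ell,\ell]$ with three properties:

- Its mass is $e^{h(0)}\le2$.
- It dominates $e^{-Ck}$ times the uniform distribution.
- The function $G(x)=\int e^{-bx}d\nu(b)$ agrees with $e^{h(x)}$ through order $2k+1$ at $x=0$.

Note that $(L/X)^2\asymp\eta$ and $\ell L=C_0k\sqrt\eta$. In particular $e^{\ell|x|}\le\omega$.

Both $G$ and $e^h$ are bounded by $e^{Ck}$ on the complex disc $|x|\le X$. By the Schwarz lemma, $|e^h-G|\le e^{Ck}(|x|/X)^{2k+2}$ there. For real $|x|>X$ we use $|p-Gp_0|\le p+2\omega p_0$ instead. Together with Eq. 9, this gives for all energies

$$|p-Gp_0|\le e^{Ck}(|x|/X)^{2k+2}\,\omega\,(p+p_0)+e^{-cN}\mathbf 1_{|x|\le X}.$$

Multiply by $\omega$ and integrate. In the first term, use $(|x|/X)^{2k+2}\le(C\eta)^{k+1}\omega^4$ and Eq. 12. The second term contributes at most $CNe^{\delta N\sqrt\eta-cN}$. This is below $\eta^{k+1}$, because $(k+1)\log(1/\eta)\le2N\eta\log(1/\eta)$. Hence

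$$\int\omega\,|p-Gp_0|\,dx\le(C\eta)^{k+1}.\tag{13}$$

**Step 2: polynomial estimates.** Let $f$ be a polynomial of degree at most $m$, and let $D=(m+1)d$ with $d>0$. Interpolate $f$ at the points $x_0+id$, $i=0,\dots,m$. On $|z|\le D$, each Lagrange polynomial is bounded by $(4m+4)^m/m!\le C^m$. Averaging over $x_0\in[0,d)$ gives

$$\max_{|z|\le D}|f(z)|\le C^m\operatorname*{avg}_{[0,D)}|f|.\tag{14}$$

If $d$ is an integer, the average may be taken over a unit lattice.

Now let $f=\sum_{j\le k}f_jx^j$ and $d=\lceil\sqrt{N/k}\,\rceil$, so that $L\le D\le4L$. By Eq. 9, $p_0\ge N^{-1/2}e^{-Ck}$ on $[0,D)$. Eq. 14 and Cauchy's estimates give

$$|f_j|\le C^kL^{-j}\|f\|.\tag{15}$$

Thus $|f|\le C^k\|f\|\,\omega$, and Eq. 13 yields

$$|\langle f\rangle-\langle fG\rangle_0|\le(C\eta)^{k+1}\|f\|.\tag{16}$$

Next, let $|b|\le\ell$ and $k<j\le2k+2$. The remainder of the series for $e^{-bx}$ after $j$ terms is at most $(\ell|x|)^j\omega/j!\le(e\ell L/j)^j\omega^5$. Therefore

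$$\Big\|e^{-bx}-\sum_{i<j}\frac{(-bx)^i}{i!}\Big\|\le(C\eta)^{j/2}.\tag{17}$$

**Step 3: the multipliers exist.** We claim that every nonzero polynomial $f$ of degree at most $k$ satisfies

$$\langle f\rangle_\beta\ge0\ \text{ for all }|\beta-\beta_0|\le\ell\quad\Longrightarrow\quad\langle f\rangle>0.\tag{18}$$

Normalize $\|f\|=1$ and put $q(b)=\langle fe^{-bx}\rangle_0$, which is nonnegative on $[-\ell,\ell]$. Let $T$ be its Taylor polynomial of degree $2k+1$. By Eq. 17, $|q-T|\le(C\eta)^{k+1}$ on this interval. By Eq. 14, $|T^{(j)}(0)|\le j!\,\ell^{-j}C^k\operatorname{avg}|T|$, with the average taken over $[-\ell,\ell]$. Since $\langle fx^j\rangle_0=(-1)^jT^{(j)}(0)$, Eq. 15 gives

$$1=\sum_{j\le k}f_j\langle fx^j\rangle_0\le C^k\sum_{j\le k}\frac{j!}{(\ell L)^j}\operatorname{avg}|T|\le C^k\eta^{-k/2}\operatorname{avg}|T|.$$

Using Eq. 16 and the uniform part of $\nu$, we obtain

$$\langle f\rangle\ge\int q\,d\nu-(C\eta)^{k+1}\ge(c\eta)^{k/2}-(C\eta)^{k+1}.$$

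This is positive for small $\eta$, uniformly in $k$, which proves Eq. 18.

For $f_\zeta=\sum_{j=1}^k\zeta_jE^j$, consider the smooth convex function

$$\Gamma(\zeta)=\log\int_{\beta_0-\ell}^{\beta_0+\ell}\exp\big(\lambda S(\beta)-\langle f_\zeta\rangle_\beta+\langle f_\zeta\rangle\big)\,d\beta .$$

If $\zeta\ne0$, Eq. 18 applied to $f_\zeta-\langle f_\zeta\rangle$ shows that $\langle f_\zeta\rangle_\beta<\langle f_\zeta\rangle$ on some subinterval. So $\Gamma$ tends to infinity along every ray and attains its minimum. The equations $\nabla\Gamma=0$ are exactly the moment constraints.

For any other feasible density, the entropy functional falls short of its value at $\pi_k$ by the relative entropy with respect to $\pi_k$. This proves maximality and uniqueness.

**Step 4: the error.** For any $\pi$ we have $p_\pi=G_\pi p_0$, where

$$G_\pi(x)=\int e^{-bx-\psi(b)}d\pi,\qquad b=\beta-\beta_0,$$

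and $\psi(b)\ge0$ by Jensen's inequality. Take $\pi=\pi_k$. By Eq. 17 with $j=k+1$, the function $G_\pi-G$ lies within $(C\eta)^{(k+1)/2}$ of the polynomials of degree at most $k$. By Eq. 16 and the moment constraints, its orthogonal projection on these polynomials has norm at most $(C\eta)^{k+1}$. Therefore

$$\int|p_\pi-Gp_0|\,dx\le\|G_\pi-G\|\le(C\eta)^{(k+1)/2}.$$

Adding Eq. 13 proves Eq. 8. The last assertion of the theorem follows from $C\eta\le\eta^{1/2}$. ∎

## III. Connections to statistical mechanics

### A. The canonical ensemble and the two-parameter distribution

We normalize Eq. 2 on $|\beta-\beta_0|\le a$, where $a$ is a sufficiently small constant. Some restriction is needed, because (H1) says nothing about distant temperatures.

**Theorem 2.** *Assume (H1) and (H2).*

*(a) The canonical ensemble at $\beta_0$ has error at most $C\eta$. If $|\Delta|\ge A/M$, every canonical ensemble has error at least $c\eta$.*

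*(b) If $\Delta\le-A/M$, every temperature distribution has error at least $c\eta$.*

*(c) If $\Delta\ge A/M$, then Eq. 2 with*

$$\lambda=V/\Delta,\qquad \zeta=\lambda\beta_0\tag{19}$$

*has error at most $C\eta/\sqrt N$. If also $|\Delta_3|\ge A/M$, its error is at least $c\eta/\sqrt N$ for all $\lambda>0$ and $|\zeta/\lambda-\beta_0|\le a/2$.*

*Proof.* The upper bound in (a) follows from Eqs. 9 and 11. The region $|x|>\delta N$ has probability at most $e^{-cN}$ by Eq. 5.

All the lower bounds follow from one observation. Let $m\in\{2,3\}$ and $cN^{-3/2}\le\alpha\le1$, and suppose that

$$|(\log G_\pi-h)^{(m)}|\ge\alpha N^{-m/2}\quad\text{on }[0,8\sqrt N].\tag{20}$$

Put $d=\lceil\sqrt N\,\rceil$. For each $x\in[0,d)$, the $m$-th difference of $\log G_\pi-h$ with step $d$ has modulus at least $\alpha$. So $|\log G_\pi-h|\ge\alpha/8$ at one of the points $x,x+d,\dots,x+md$. At that point, Eq. 9 gives $|p_\pi-p|\ge c\alpha/\sqrt N$. Integrating over $x$ gives $\varepsilon(\pi)\ge c\alpha$.

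If $|\Delta|\ge A/M$, Eqs. 10 and 11 show that $h''$ has the sign of $\Delta$ and modulus at least $c\eta/N$ on $[0,8\sqrt N]$. The function $\log G_\pi$ is linear for a canonical ensemble and convex for every mixture. So Eq. 20 holds with $m=2$ and $\alpha=c\eta$ in both (a) and (b).

For (c), put $b_1=\zeta/\lambda-\beta_0$. The $\beta$-derivative of the exponent in Eq. 2 is $-\lambda(b-b_1)\psi''(b)$. Thus

$$G_\pi(x)\propto\int_{-a}^ae^{-W(b)-bx}db,\qquad W'(b)=\psi'(b)+\lambda(b-b_1)\psi''(b).$$

Let $n=(1+\lambda)N$. For small $a$ we have $W''\asymp n$, and each higher derivative of $W$ is $O(n)$. After decreasing $\delta$, the minimum $b_x$ of $W(b)+bx$ lies in $[-3a/4,3a/4]$ for all $|x|\le\delta N$. The derivatives of $\log G_\pi$ are, up to sign, the cumulants of $b$ under the integrand. Laplace's method gives

$$(\log G_\pi)'=-b_x+O(n^{-1}),\quad(\log G_\pi)''=\frac1{W''(b_x)}+O(n^{-2}),\quad(\log G_\pi)'''=O(n^{-2}).\tag{21}$$

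For the lower bound, fix a small constant $c_1$ and distinguish two cases.

- If $n\le c_1N/\eta$, then $(\log G_\pi)''-h''\ge\eta/N$. So Eq. 20 holds with $m=2$ and $\alpha=\eta$.
- If $n>c_1N/\eta$, then $(\log G_\pi)'''=O(\eta^2/N^2)$, whereas $|h'''|\ge c\eta/N^2$ on $[0,8\sqrt N]$. So Eq. 20 holds with $m=3$ and $\alpha=c\eta/\sqrt N$.

For the upper bound, take the parameters of Eq. 19. Then $n\asymp N/\eta$, the minimum for $x=0$ is at $b=0$, and $W''(0)=V(V+\Delta)/\Delta$. Put $\tilde G=e^{h(0)}G_\pi/G_\pi(0)$ and $z=x/\sqrt N$. Comparing Eq. 21 with Lemma 1 and Eq. 11 gives

$$|\log\tilde G-h|\le C\eta N^{-1/2}(|z|+|z|^3)\le C\eta(1+z^2)\qquad(|x|\le\delta N).$$

By Eq. 9, this region contributes at most $C\eta/\sqrt N$ to $\int|\tilde Gp_0-p|$.

It remains to bound the tails. We have $\pi\le C\sqrt n\,e^{-cnb^2}$, so Eq. 4 and Jensen's inequality give $G_\pi(0)\ge c$. Also $\langle x^4\rangle_{\beta_0+b}\le C(N^2+N^4b^4)$, so the fourth moment of $p_\pi$ is $O(N^2)$. The region $|x|>\delta N$ therefore contributes $O(N^{-2})$, which is $O(\eta/\sqrt N)$. Normalizing $\tilde Gp_0$ to $p_\pi$ at most doubles the error. ∎

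The same estimate on $|x|\le\delta N$ gives the leading size correction for either sign of $\Delta$. With $C_v=\beta_0^2V$ and $\lambda=V/\Delta$, the distribution on that range proportional to

$$p_0(E)\,\exp\Big[\frac{\beta_0^2\,(E-\langle E\rangle)^2}{2(1+\lambda)\,C_v}\Big]$$

has error $O(\eta/\sqrt N)$. This replaces the heuristic factor $\exp[\beta_0^2E^2/(\lambda C_v)]$ of [1]. For $\Delta<0$ it is a Gaussian ensemble [18], which by Theorem 2(b) is more accurate than every mixture.

### B. The parameters in terms of the solvation free energy

Let $e(t)=\langle E\rangle_{\beta_{\rm b}+t}/N$, which is invertible near $t=0$. Define $\sigma$ by

$$A\,\sigma(e(t))=\log\langle e^{-\beta_{\rm b}\phi}\rangle_{\beta_{\rm b}+t}.$$

Thus $-\sigma$ is the solvation free energy per contact, in thermal units, as a function of the solute's energy density. Up to a constant, $A\sigma$ is the second logarithm in (H1).

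Let dots denote derivatives with respect to $-t$ at $t=0$, and put $v=\dot e=V/N+O(\eta)$. By the chain rule, the solvent adds

$$A\sigma'v,\qquad A(\sigma''v^2+\sigma'\dot v),\qquad A(\sigma'''v^3+3\sigma''v\dot v+\sigma'\ddot v)$$

to the first three cumulants of $E$. Moving from $\beta_{\rm b}$ to $\beta_0$ absorbs the terms in $\sigma'$ to first order in $\eta$. Therefore

$$\beta_0=\beta_{\rm b}-\eta\sigma'+O(\eta^2),\qquad\Delta=Av^2\sigma''+O(A\eta),\qquad\Delta_3=Av^3\sigma'''+O(A\eta).\tag{22}$$

A fluctuating temperature is thus justified when the solvation free energy is strictly concave in the energy density, and is ruled out when it is strictly convex. In the first case $\lambda\approx(N/A)/(v\sigma'')$, which is proportional to the volume-to-surface ratio.

## IV. Two-level units with binding sites

Let the solute consist of $N$ units $r_i\in\{0,1\}$, with $E=\sum_ir_i$. The solvent consists of $A\le N/4$ binding sites with occupations $o_j\in\{0,1\}$. The interaction energy is $-J\sum_jo_jr_{2j-1}r_{2j}$. Summing over the occupations gives

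$$e^{-\beta_{\rm b}\phi}\propto\prod_{j=1}^A(1+\gamma\,r_{2j-1}r_{2j}),\qquad\gamma=\tfrac12\big(e^{\beta_{\rm b}J}-1\big).$$

The energy density of the isolated solute is the excitation probability $\theta=1/(1+e^{\beta})$. Up to a constant, $\sigma(\theta)=\log(1+\gamma\theta^2)$. This gives (H1), and the $N-2A$ uncoupled units give (H2). We fix $\beta_{\rm b}$ and $J$, allow constants to depend on them, and evaluate $\theta$ at $\beta_{\rm b}$. Then

$$\sigma'=\frac{2\gamma\theta}{1+\gamma\theta^2},\qquad\sigma''=\frac{2\gamma(1-\gamma\theta^2)}{(1+\gamma\theta^2)^2},\qquad\sigma'''=-\frac{4\gamma^2\theta\,(3-\gamma\theta^2)}{(1+\gamma\theta^2)^3}.$$

For $\gamma<0$ or $\gamma\theta^2>1$, Eq. 22 and Theorem 2(b) show that a fluctuating temperature gains at most a constant factor. For $0<\gamma\theta^2<1$, Theorem 1 applies, and so do both bounds in Theorem 2(c). In this range the rate in Theorem 1 cannot be improved.

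**Theorem 3.** *If $0<\gamma\theta^2<1$ and $\eta$ is sufficiently small, every temperature distribution has error at least $(c\eta)^{2A+3}$.*

*Proof.* Given $E$, the excited units of the isolated solute form a uniformly random subset. Writing $(E)_j$ for the falling factorial, we obtain

$$g(E):=\frac{p(E)}{p_{\beta_{\rm b}}(E)}\propto\sum_{j=0}^A\binom Aj\gamma^j\frac{(E)_{2j}}{(N)_{2j}}.$$

This is a polynomial of degree $2A$. Put $m=2A+2$ and $E_0=\lceil\langle E\rangle\rceil$, and consider the energies $E_0,\dots,E_0+m$. At these energies, Lemma 1 and Eq. 11 give $p\ge N^{-1/2}e^{-CA}$ and $h'=O(\eta^2)$. Since $g\propto e^{(\beta_{\rm b}-\beta_0)E}p/p_0$, Eqs. 9 and 22 give

$$g(E+1)/g(E)=1+\eta\sigma'+O(\eta^2)\in[1+c\eta,\,2].$$

For any mixture, $\hat g:=p_\pi/p_{\beta_{\rm b}}$ has the form $\int y^Ed\mu(y)$, with $\mu$ a positive measure on $y\ge0$. Let $\xi$ be the maximum of $|\hat g/g-1|$ over our $m+1$ energies. Suppose that $\xi\le c'\eta$ for a small constant $c'$. Let $\nabla$ denote the forward difference. As $m$ is even, Jensen's inequality gives

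$$\nabla^m\hat g(E_0)=\int y^{E_0}(y-1)^md\mu\ge\hat g(E_0)\Big(\frac{\hat g(E_0+1)}{\hat g(E_0)}-1\Big)^m\ge(c\eta)^mg(E_0).$$

On the other hand, $\nabla^mg=0$, so

$$\nabla^m\hat g(E_0)=\nabla^m(\hat g-g)(E_0)\le\xi\sum_j\binom mj2^jg(E_0)=3^m\xi\,g(E_0).$$

Hence $\xi\ge(c\eta)^m$. This also holds trivially if $\xi>c'\eta$. Finally, $\varepsilon(\pi)\ge\xi N^{-1/2}e^{-CA}$ and $N^{-1/2}\ge\eta/A$, which gives the claim. ∎

In this model an exact mixture never exists. Yet the smallest possible error lies between $e^{-CA\log(N/A)}$ and $e^{-cA\log(N/A)}$, and Eq. 7 achieves this rate.

## V. Discussion

For the energy distribution of a solute of intermediate size, the ansatz behind Eq. 2 can be derived from equilibrium statistical mechanics, and it can be tested by measuring one variance. If the solvent increases the variance by an amount of order $A$, Eq. 2 gains a factor of $\sqrt N$ over the canonical ensemble, and generically no more. Eq. 7 removes this limit. For a compact three-dimensional solute, five moments already give an error $O(1/N)$, and a number of moments proportional to the surface area gives the optimal rate.

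This also reconciles successful fits [1,4,5] with proofs that exact mixtures need not exist [7,9]. When $\Delta$ is positive and of order $A$, the obstruction across energy shells is exponentially small in $A$. When $\Delta$ is negative and of order $A$, the obstruction is as large as the canonical error.

The results have limits. They concern the energy distribution, and they cover individual states only when $\phi$ is a function of the energy. They require $A/N$ to be small, and Theorem 1 requires $A$ to exceed a constant. We have not optimized the constants, so we give no numerical guarantee for a system as small as a single oscillator. The borderline case $|\Delta|\ll A$ is not decided. Phase transitions are excluded by (H1). The zero-field square-lattice Ising magnet of [5] is excluded by (H2), because the parity of its energy is fixed by its boundary spins.

## Appendix

### A. Proof of Lemma 1

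Put $v_0=V/N$. For complex $u$ and $w$, define

$$\Phi(t)=\frac{\psi(t)}N+w\,\frac{s(t)}A+ut .$$

By Eq. 4, we can fix small constants $\rho<\min(1,R/8)$ and $w_0$ such that $|\Phi''-v_0|\le v_0/2$ for $|t|\le2\rho$ and $|w|\le w_0$. Define

$$\mathcal J(u,w)=\frac1{2\pi}\int_{-\rho}^{\rho}e^{N\Phi(i\tau)}d\tau .$$

Fourier inversion and (H2) give

$$p_0(x)=\mathcal J(x/N,0)+O(e^{-cN}),\qquad p(x)=\mathcal J(x/N,\eta)+O(e^{-cN}),\tag{23}$$

with $c$ independent of $\delta$.

Let $|u|\le2\delta$ with $\delta$ small. The map $t\mapsto t-\Phi'(t)/v_0$ is a contraction of the disc $|t|\le\rho$. Its fixed point $t_*$ is a saddle of $\Phi$, is analytic in $(u,w)$, and satisfies $|t_*|\le2|u|/v_0$.

Shift the contour to $t_*+i[-\rho,\rho]$. On this segment,

$$\operatorname{Re}[\Phi(t_*+i\tau)-\Phi(t_*)]\le-v_0\tau^2/4.$$

On the two connecting segments, the corresponding real part is at most $-v_0\rho^2/4+C\delta\le-v_0\rho^2/8$. Laplace's method therefore gives, uniformly in $(u,w)$,

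$$\mathcal J=\frac{e^{N\Phi(t_*)}}{\sqrt{2\pi N\Phi''(t_*)}}\big(1+O(N^{-1/2})\big)=N^{-1/2}e^{N\Phi_*(u,w)+\chi(u,w)}.$$

Here $\Phi_*=\Phi(t_*)$ and $\chi$ are analytic, bounded, and real for real arguments. Define

$$h(Nu)=N[\Phi_*(u,\eta)-\Phi_*(u,0)]+[\chi(u,\eta)-\chi(u,0)].$$

By Cauchy's estimate in $w$, both brackets are $O(\eta)$. Hence $|h|\le CA$.

For real $u$ we have $-\Phi_*(u,0)\asymp u^2$. After decreasing $\delta$, the remainder in Eq. 23 is at most half of $\mathcal J(x/N,0)$, which gives the bounds on $p_0$. Since $\mathcal J(x/N,\eta)=e^{h(x)}\mathcal J(x/N,0)$, we also have $|p-e^hp_0|\le Ce^{CA-cN}$. This proves Eq. 9.

Finally, the saddle value is a Legendre transform, with expansion

$$N\Phi_*(x/N,0)=-\frac{x^2}{2V}+\frac{\langle x^3\rangle_0}{6V^3}\,x^3+O(x^4/N^3).$$

The same formula holds at $w=\eta$, with $V+\Delta$ and $\langle x^3\rangle$ in place of $V$ and $\langle x^3\rangle_0$. The bracket containing $\chi$ contributes $O(\eta N^{-j})$ to $h^{(j)}(0)$. Subtracting the two expansions, and using $1/N\le\eta$, gives the stated values of $h(0),\dots,h'''(0)$. ∎

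### B. Models that satisfy the assumptions

**Solvated oscillators.** Take $N$ independent three-dimensional oscillators, with $E$ their total potential energy. Let $A\le N/2$ of them each have a separate solvent shell, with potentials of mean force that are uniformly bounded but otherwise arbitrary.

Both averages in (H1) factorize over the oscillators. For small $R$, every factor is within $\frac12$ of $1$, and only $A$ factors differ between the two products. This gives (H1). Each unsolvated oscillator contributes a factor $(1+\tau^2/\beta^2)^{-3/4}$ to the modulus of the characteristic function, which gives (H2).

**Interacting lattice systems.** Take a finite graph of bounded degree. Each vertex carries a variable with a bounded number of states, which may have both a solute and a solvent component. There are $N$ solute components. The energy is a sum of uniformly bounded vertex and edge terms, and $E$ is integer valued. We assume the following.

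- Every term coupling the solute to the solvent meets one of $A$ marked vertices.
- The edge terms, multiplied by $\beta_{\rm b}$, are below a small constant depending on the degree. The vertex terms, including the solute–solvent couplings among them, may be large.
- At a fixed positive fraction of the solute vertices, there is a configuration of the neighbours for which changing that vertex changes $E$ by exactly $1$.

High-temperature Potts models with three or more states on the square lattice are examples.

To verify (H1), absorb the vertex terms into normalized single-site measures. For complex $|t|\le R$ with $R$ small, these have total variation at most $2$. Expand the partition function over connected sets of edges. A set of $j$ edges has weight at most $(4\epsilon)^j$, where $\epsilon$ bounds the deviation of each edge Boltzmann factor from $1$.

For small $\epsilon$, the Kotecký–Preiss theorem [19] shows that the partition function does not vanish. Its logarithm is a sum of bounded single-site terms and cluster terms, and the clusters meeting any given vertex contribute a bounded amount in absolute value. For the isolated solute this gives a bound $O(N)$. The expansions with and without the solute–solvent coupling differ only in terms that meet a marked vertex, which gives a bound $O(A)$. This proves (H1).

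To verify (H2), choose $cN$ vertices with the third property, at mutual distance at least $4$. Condition on all variables outside their closed neighbourhoods. These neighbourhoods then contribute independently to $E$. Each contribution takes two values that differ by $1$, each with probability at least $c$. So each multiplies the characteristic function by a factor of modulus at most $1-c(1-\cos\tau)$. For $|\tau|\le\pi$ the product is at most $(1+\tau^2)^{-cN}$, which is (H2).
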